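\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Nst}{\mathfrak{N}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\re}{\mathrm{re}}
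\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\HO}{H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Sl}{SL}
\DeclareMathOperator{\mult}{mult}

\title{Deformed preprojective BPS Lie algebras and Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The BPS Lie algebra of the preprojective algebra of a quiver contains the positive half of the associated Kac--Moody algebra, and is usually much larger. Davison asked whether the excess can always be removed by deforming the canonical cubic potential by a potential on the doubled quiver, as it can in affine type A. We show that it cannot: no deformation works if the quiver has a full subquiver of affine type D or E. For potentials with a cut we classify all the quivers for which such a deformation exists. They are those whose loop-free part is a union of Dynkin quivers and quivers of affine type A. For a wild loop-free quiver, every deformation with a cut has BPS classes whose cohomological degree tends to $-\infty$ quadratically in the dimension vector.
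\end{abstract}

\maketitle

\section{Introduction}

\subsection{BPS Lie algebras and their deformations}
Let $Q$ be a finite quiver, with double $\overline Q$ and preprojective algebra $\Pi_Q$. The triple $\tilde Q$ carries a canonical cubic potential $\tilde W$, and inside the cohomological Hall algebra \cite{KS} of $(\tilde Q,\tilde W)$ sits the BPS Lie algebra $\g_Q$ of Davison and Meinhardt \cite{DM}. Its graded dimensions are the coefficients of the Kac polynomials of $Q$ \cite{Moz,Dav23}.

Write $Q^{\re}\subset Q$ for the full subquiver on the vertices without loops, and $\n^+_Q$ for the positive half of the Kac--Moody algebra of $Q^{\re}$. This Lie algebra embeds in the part of $\g_Q$ of cohomological degree zero \cite{Dav25}. The rest of $\g_Q$ is accounted for by imaginary simple roots, coming from the intersection cohomology of singular quiver varieties \cite{DHS}.

Given a potential $W_0$ on $\overline Q$, one can replace $\tilde W$ by $\tilde W+W_0$. This replaces intersection cohomology by vanishing cycle cohomology, and produces a deformation $\g_{Q,W_0}$ of $\g_Q$; see \cite{DP,Dav25} and Section \ref{sec:background}. Vanishing cycle cohomology can be zero, so it is possible for all of the imaginary generators to disappear.

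\begin{question}[{Davison \cite[\S 7.2.1]{Dav25}}]
\label{mainQ}
Is there, for every quiver $Q$, a potential $W_0$ on $\overline Q$ such that $\g_{Q,W_0}\cong\n_Q^+$?
\end{question}

Davison answered this positively in affine type A. Hennecart and Jindal \cite[\S 6]{HJ} have since described the deformed BPS Lie algebra by generators and relations, and have returned to the question with a further positive result. We show that the answer in general is no, and we find two independent obstructions.

\subsection{An obstruction from Kleinian singularities}
The first obstruction applies to every potential, quasi-homogeneous or not.

\begin{thmx}
\label{ThmA}
Suppose that $Q$ has a full subquiver of affine type D or E, with minimal imaginary root $\delta$. Then for every potential $W_0$ on $\overline Q$,
\[
\dim \g_{Q,W_0,\delta}\ \geq\ \chi(\g_{Q,W_0,\delta})\ \geq\ \dim\n^+_{Q,\delta}+1.
\]
In particular, Question \ref{mainQ} has a negative answer.
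\end{thmx}

The moduli space in dimension $\delta$ is a Kleinian singularity $\CC^2/\Gamma$, and $W_0$ determines a $\Gamma$-invariant plane curve. We write the excess Euler characteristic as a sum of local terms along this curve. Only an isolated affine line can contribute negatively, and the Abhyankar--Moh--Suzuki theorem excludes such lines unless $\Gamma$ is cyclic. This explains the special role of type A.

For quivers without short cycles, Theorem \ref{ThmA} leads to a classification.

\begin{corollary}
\label{girthCor}
Let $Q$ be a connected quiver whose underlying graph is a tree, or more generally has no cycle of length less than $8$. There is a potential $W_0$ with $\g_{Q,W_0}\cong \n_Q^+$ if and only if $Q$ is Dynkin or of affine type A.
\end{corollary}

\subsection{Potentials with a cut}
Theorem \ref{ThmA} says nothing about small wild quivers, such as the $3$-Kronecker quiver. Our second obstruction applies to all wild quivers, under a hypothesis on the potential. A \emph{cut} of a potential is a set of arrows such that each cycle in the potential contains exactly one of them, counted with multiplicity.

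\begin{thmx}
\label{ThmB}
\begin{enumerate}
\item Let $Q$ be a connected wild quiver without loops, and suppose that $\tilde W+W_0$ has a cut. Then there are $\kappa>0$ and infinitely many dimension vectors $d$ for which $\g_{Q,W_0,d}$ is nonzero in some cohomological degree at most $-\kappa\lvert d\rvert^2$.
\item Let $Q$ be any quiver. There is a potential $W_0$ such that $\tilde W+W_0$ has a cut and $\g_{Q,W_0}\cong\n_Q^+$ if and only if each connected component of $Q^{\re}$ is Dynkin or of affine type A.
\end{enumerate}
\end{thmx}

A potential with a cut amounts to a derivation of the path algebra, and the cohomological Hall algebra then records the representations that are infinitesimally fixed by this derivation. We prove part (1) by showing that every derivation of a wild path algebra fixes large families of representations. The existence statement in part (2) is essentially Davison's example, and we include a proof for completeness.

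We do not obtain a classification for all quivers and all potentials at once. The remaining case is stated in Section \ref{sec:remaining}.

\subsection{Plan of the paper}
Section \ref{sec:background} fixes conventions and states the results that we use from cohomological Donaldson--Thomas theory. Theorem \ref{ThmA} is proved in Section \ref{sec:affine}. Theorem \ref{ThmB} and Corollary \ref{girthCor} are proved in Section \ref{sec:cut}.

\section{Deformed BPS cohomology}
\label{sec:background}

\subsection{Vanishing cycles}
We work over $\CC$, with sheaves of $\QQ$-vector spaces. For a regular function $f$ on a variety $X$, we normalise the vanishing cycle functor $\phi_f$ along $f^{-1}(0)$ so that it preserves perverse sheaves. It is then the identity on complexes supported on $f^{-1}(0)$. If $F_p$ is the Milnor fibre at a point $p\in f^{-1}(0)$, then
\begin{equation}
\label{stalk}
\chi\big((\phi_f\QQ_X)_p\big)=1-\chi(F_p).
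\end{equation}
For a constructible complex $\mathcal K$ on $X$, the Euler characteristic of $\HO(X,\mathcal K)$ is the integral of the function $p\mapsto\chi(\mathcal K_p)$ with respect to the Euler characteristic. See \cite[Ch.~4]{Dimca} for these facts.

We will also use dimensional reduction, in the following form.

\begin{theorem}[{\cite[\S4.8]{KS}, \cite[Appendix A]{Dav17}}]
\label{dimred}
Let $Y$ and $E$ be representations of a product $G$ of general linear groups. Let $s\colon Y\to E^*$ be an equivariant polynomial map with zero locus $Z$, and set $f(y,e)=\langle s(y),e\rangle$. Write $\mathfrak X=(Y\times E)/G$ and $D=\dim Y-\dim E-\dim G$. Then
\[
\HO^j(\mathfrak X,\phi_f\QQ[\dim\mathfrak X])\cong \HO^{\BM}_{D-j}(Z/G,\QQ).
\]
\end{theorem}

\subsection{Quivers and potentials}
Let $Q$ have vertices $Q_0$, arrows $Q_1$, and source and target maps $s,t$. For $d\in\NN^{Q_0}$ put $\lvert d\rvert=\sum_i d_i$. The Tits form is
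\[
q_Q(d)=\sum_{i\in Q_0}d_i^2-\sum_{a\in Q_1}d_{s(a)}d_{t(a)}.
\]
A connected quiver without loops is Dynkin, affine or wild, and it is wild exactly when $q_Q$ takes a negative value on $\NN^{Q_0}$ \cite[Ch.~4]{Kac}.

The double $\overline Q$ is obtained by adding a reverse arrow $a^*$ for each $a\in Q_1$, and $\Pi_Q$ is the quotient of $\CC\overline Q$ by the ideal generated by $\sum_a[a,a^*]$. The triple $\tilde Q$ has in addition a loop $\omega_i$ at each vertex. Writing $\omega=\sum_i\omega_i$, we have, up to cyclic permutation,
\[
\tilde W=\omega\sum_{a\in Q_1}[a,a^*]=\sum_{a\in Q_1}a^*(\omega a-a\omega).
\]
The substitution $a\mapsto a^*$, $a^*\mapsto -a$ preserves $[a,a^*]$, so we are free to reorient $Q$.

A potential $W_0$ on $\overline Q$ is a finite linear combination of cycles of positive length. We call $\tilde W+W_0$ \emph{quasi-homogeneous} if it is homogeneous of positive degree for some grading of the arrows of $\tilde Q$ by nonnegative integers. A potential with a cut is quasi-homogeneous of degree one.

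\subsection{BPS sheaves and integrality}
Let $\Msp_d$ be the affine variety of semisimple $\Pi_Q$-modules of dimension vector $d\neq 0$. It contains a point $0$, where all arrows act by zero, and the function $\Tr(W_0)$ vanishes at this point. Let $\BPS_{\Pi_Q,d}$ be the preprojective BPS sheaf of \cite{Dav25}, a perverse sheaf on $\Msp_d$.

\begin{definition}[\cite{Dav25,HJ}]
The deformed BPS cohomology is $\g_{Q,W_0}=\bigoplus_{d\neq 0}\g_{Q,W_0,d}$, where
\[
\g_{Q,W_0,d}=\HO\big(\Msp_d,\phi_{\Tr(W_0)}\BPS_{\Pi_Q,d}\big).
\]
\end{definition}

Each $\g_{Q,W_0,d}$ is finite-dimensional. Put $\mult(d)=\dim\n^+_{Q,d}$. We write $\g_{Q,W_0}\cong\n_Q^+$ to mean that each $\g_{Q,W_0,d}$ lies in cohomological degree zero and has dimension $\mult(d)$. In the quasi-homogeneous case $\g_{Q,W_0}$ is the BPS Lie algebra of $(\tilde Q,\tilde W+W_0)$, and it contains $\n_Q^+$ as a Lie subalgebra of its degree zero part \cite[\S 6]{HJ}. Our condition then says exactly that this inclusion is an equality.

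\begin{remark}
\label{restrict}
Suppose that $d$ is supported on a full subquiver $Q'$, and let $W_0'$ be the sum of the terms of $W_0$ that lie in $\overline{Q'}$. The representation spaces and trace functions in dimension $d$ agree for the two quivers, so $\g_{Q,W_0,d}=\g_{Q',W_0',d}$. The number $\mult(d)$ is also the same for $Q$ and $Q'$. A cut of $\tilde W+W_0$ restricts to a cut for $(Q',W_0')$.
\end{remark}

We need two facts about these objects. The first is the integrality theorem of Davison and Meinhardt, combined with deformed dimensional reduction. Let $\Mst_d$ be the stack of $d$-dimensional representations of $\tilde Q$, and set
\[
\Ha_d=\HO\big(\Mst_d,\phi_{\Tr(\tilde W+W_0)}\QQ[\dim\Mst_d]\big).
\]

\begin{theorem}[\cite{DM,DP,Dav25}]
\label{integrality}
If $\tilde W+W_0$ is quasi-homogeneous, there is an isomorphism of $(\NN^{Q_0}\times\ZZ)$-graded vector spaces
\[
\bigoplus_{d\in\NN^{Q_0}}\Ha_d\cong\Sym\big(\g_{Q,W_0}\otimes\QQ[u]\big),
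\]
where $u$ has cohomological degree $2$ and $\Sym$ is the graded symmetric algebra.
\end{theorem}

The second fact concerns affine quivers. Its first assertion is the McKay correspondence, and its second is the degree $\delta$ part of the description of the BPS sheaf by generators and relations.

\begin{theorem}[\cite{Kr,CBH}; \cite{Dav25,DHS}]
\label{affineBPS}
Let $Q$ be an affine quiver without loops, with minimal imaginary root $\delta$, and let $\Gamma\subset\Sl_2(\CC)$ be the corresponding finite group. Then $\Msp_\delta\cong X:=\CC^2/\Gamma$, with $0$ corresponding to the singular point, and
\[
\BPS_{\Pi_Q,\delta}\cong\QQ_X[2]\oplus\QQ_0^{\oplus\mult(\delta)}.
\]
\end{theorem}

\section{Affine quivers of type D and E}
\label{sec:affine}

\subsection{Invariant plane curves}
We begin with a local statement, in which the function need not be reduced.

\begin{lemma}
\label{milnor}
Let $g$ be a nonzero holomorphic germ vanishing at $p\in\CC^2$, whose reduced zero set is singular at $p$. Then its Milnor fibre $F$ satisfies $\chi(F)\leq 0$.
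\end{lemma}
\begin{proof}
The Milnor fibration \cite{Milnor} presents the exterior of the link as a bundle over the circle with fibre $F$. The exterior is connected and has one boundary torus for each branch. So the monodromy permutes the components of $F$ transitively, and each component meets each boundary torus.

If $\chi(F)>0$ then the components are discs, and there is only one branch. We may therefore write $g=h^m$ with $h$ irreducible. Each component of $F$ is a Milnor fibre of $h$, so $h$ has Milnor number zero. Its zero set is then smooth, a contradiction.
\end{proof}

For the rest of this subsection, $\Gamma\subset\Sl_2(\CC)$ is a finite subgroup that is not cyclic. It acts freely on $\CC^2\setminus\{0\}$, and it preserves no line in $\CC^2$ or in its dual.

\begin{lemma}
\label{noLines}
Let $C\subset\CC^2$ be a reduced $\Gamma$-invariant algebraic curve. Then every connected component $C^\circ$ of the smooth locus of $C$ satisfies $\chi(C^\circ)\leq 0$.
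\end{lemma}
\begin{proof}
The curve $C^\circ$ is smooth, connected and affine, so $\chi(C^\circ)>0$ forces $C^\circ\cong\AA^1$. Suppose that this holds. The normalisation of the closure of $C^\circ$ is a smooth connected affine curve containing $\AA^1$ as an open subset, so it equals $\AA^1$. Hence $C^\circ$ is closed, and is a connected component of $C$.

By the Abhyankar--Moh--Suzuki theorem \cite{AM,Suzuki}, there is a system of polynomial coordinates $(v,w)$ on $\CC^2$ with $C^\circ=\{v=0\}$. Let $\gamma\in\Gamma$. The curve $\gamma C^\circ$ is another connected component of $C$, so it is equal to $C^\circ$ or disjoint from it. Since it is isomorphic to $\AA^1$, in both cases $v$ is constant on it. Thus $\gamma C^\circ=\{v=c_\gamma\}$ for some $c_\gamma\in\CC$. Comparing irreducible equations for this curve gives
\[
v\circ\gamma^{-1}=\alpha_\gamma(v-c_\gamma),\qquad \alpha_\gamma\in\CC^*.
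\]
Differentiating at the origin, we find that the nonzero covector $dv|_0$ spans a $\Gamma$-stable line. This is a contradiction.
\end{proof}

\begin{proposition}
\label{positivity}
Let $X=\CC^2/\Gamma$, and let $f$ be a regular function on $X$ with $f(0)=0$. Then
\[
\chi\big(\HO(X,\phi_f\QQ_X[2])\big)\geq 1.
\]
\end{proposition}
\begin{proof}
If $f=0$, the left hand side is $\chi(X)=1$. Otherwise let $\tilde f$ be the pullback of $f$ to $\CC^2$, let $C$ be its reduced zero set, and let $S$ be the finite set of singular points of $C$. The origin lies in $S$, since a tangent line to $C$ at a smooth origin would be $\Gamma$-stable.

Let $C_1^\circ,\dots,C_l^\circ$ be the components of $C\setminus S$, and let $m_j\geq 1$ be the order of vanishing of $\tilde f$ along $C_j^\circ$. Write $F_p$ for the Milnor fibre of $\tilde f$ at $p$. For $p\in C_j^\circ$ it is a union of $m_j$ discs.

The quotient map is a covering of degree $\lvert\Gamma\rvert$ away from the origin, and the Milnor fibre of $f$ at $0$ is the free quotient $F_0/\Gamma$. Integrating \eqref{stalk} therefore gives
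\begin{equation}
\label{localSum}
\chi\big(\HO(X,\phi_f\QQ_X[2])\big)=1+\frac{1}{\lvert\Gamma\rvert}\Bigg(-\chi(F_0)+\sum_{p\in S\setminus\{0\}}\big(1-\chi(F_p)\big)+\sum_{j=1}^l(1-m_j)\chi(C_j^\circ)\Bigg).
\end{equation}
Every term in the large bracket is nonnegative, by Lemmas \ref{milnor} and \ref{noLines}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmA}}
By Remark \ref{restrict} we may assume that $Q$ itself is of affine type D or E, so that $\Gamma$ is not cyclic. Let $f=\Tr(W_0)$, a function on $\Msp_\delta\cong X$ with $f(0)=0$. Theorem \ref{affineBPS} gives
\begin{equation}
\label{deltaSplit}
\g_{Q,W_0,\delta}\cong\QQ^{\oplus\mult(\delta)}\oplus\HO(X,\phi_f\QQ_X[2]),
\end{equation}
with the first summand in degree zero. By Proposition \ref{positivity}, the second summand has Euler characteristic at least one. \qed

\medskip

When the plane curve is reduced, the excess can be computed exactly.

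\begin{corollary}
In the notation above, suppose that $\tilde f$ is nonzero and squarefree, and let $\mu$ be the sum of the Milnor numbers of the singular points of $C$. Then $\g_{Q,W_0,\delta}$ lies in cohomological degree zero, and
\[
\dim\g_{Q,W_0,\delta}=\mult(\delta)+1+\frac{\mu-1}{\lvert\Gamma\rvert}.
\]
\end{corollary}
\begin{proof}
The perverse sheaf $\phi_f\QQ_X[2]$ has finite support, so its cohomology lies in degree zero. This is the argument used in \cite{Dav19} for the BPS cohomology of finite-dimensional Jacobi algebras. The dimension is given by \eqref{localSum} and \eqref{deltaSplit}, since every $m_j$ equals $1$ and $1-\chi(F_p)$ is the Milnor number at $p$.
\end{proof}

\begin{example}
Every function on $X$ vanishing at $0$ is the trace of a potential, namely a combination of cycles at an extending vertex \cite{CBH}. In type $\tilde D_4$ we have $\mult(\delta)=4$ and $\lvert\Gamma\rvert=8$. A general invariant binary quartic is squarefree with $\mu=9$, so the corresponding $\g_{Q,W_0,\delta}$ has dimension $6$ and lies in degree zero. Thus a deformation can remove all of the cohomology of nonzero degree in dimension $\delta$ while making the root space larger than before.
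\end{example}

\section{Potentials with a cut}
\label{sec:cut}

\subsection{Cuts and derivations}
Let $\xi$ be a derivation of $\CC Q$ that annihilates the vertex idempotents. It is determined by elements $\xi(a)$, each a linear combination of paths from $s(a)$ to $t(a)$. Define
\[
W_\xi=-\sum_{a\in Q_1}a^*\xi(a),\qquad\text{so that}\qquad \tilde W+W_\xi=\sum_{a\in Q_1}a^*\big(\omega a-a\omega-\xi(a)\big).
\]
The arrows $a^*$ form a cut of $\tilde W+W_\xi$.

\begin{lemma}
\label{cutForm}
Let $Q$ be connected and without loops, and suppose that $\tilde W+W_0$ has a cut. Then, after reorienting $Q$, we have $W_0=W_\xi$ for some $\xi$.
\end{lemma}
\begin{proof}
For each arrow $a$, the cycles $\omega_{t(a)}aa^*$ and $\omega_{s(a)}a^*a$ both occur in $\tilde W+W_0$. Suppose that the cut contains some $\omega_i$. Then it contains no arrow of $\overline Q$ incident to $i$, and so it contains $\omega_j$ for every neighbour $j$ of $i$. By connectedness it contains no arrow of $\overline Q$ at all, and $W_0=0$.

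Otherwise the cut contains exactly one of $a,a^*$ for each $a$. Reorient $Q$ so that it always contains $a^*$. Each cycle of $W_0$ then contains exactly one starred arrow, which is the assertion.
\end{proof}

Let $\Nst_d$ be the stack of pairs $(x,\omega)$, where $x=(x_a)_{a\in Q_1}$ is a $d$-dimensional representation of $Q$ and $\omega=(\omega_i)_{i\in Q_0}$ is a tuple of endomorphisms of the vertex spaces, subject to
\begin{equation}
\label{relation}
\omega_{t(a)}x_a-x_a\omega_{s(a)}=\xi(a)(x)\qquad\text{for all }a\in Q_1.
\end{equation}
Apply Theorem \ref{dimred} with $Y$ the space of all pairs $(x,\omega)$ and $E$ the space of values of the arrows $a^*$. Then $D=0$, and so for $W_0=W_\xi$ we obtain
\begin{equation}
\label{BMform}
\Ha_d^j\cong\HO^{\BM}_{-j}(\Nst_d,\QQ).
\end{equation}
In particular, if $\Nst_d$ is nonempty then $\Ha_d$ is nonzero in degree $-2\dim\Nst_d$.

\subsection{Wild quivers}
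For fixed $\omega$, the system \eqref{relation} has as many equations as unknowns, so a direct count gives nothing. We restrict it to a subspace on which many of the equations hold identically.

\begin{proposition}
\label{growth}
Let $Q$ be a connected wild quiver without loops, and let $\xi$ be any derivation as above. There are a nonzero $d\in\NN^{Q_0}$ and $c>0$ such that $\dim\Nst_{kd}\geq ck^2$ for all integers $k\geq 1$.
\end{proposition}
\begin{proof}
\emph{Step 1: weights on the arrows.}
As $Q$ has no loops, each $\xi(a)$ is a combination of paths of positive length. The terms of length one define an endomorphism of the span of the arrows from $i$ to $j$, for each pair $i,j$. Change the basis of arrows so that these endomorphisms are triangular. This does not change $\Nst_d$ up to isomorphism. We can then number the arrows $a_0,\dots,a_{m-1}$, and find scalars $\lambda_a$, so that $\xi(a_l)-\lambda_{a_l}a_l$ is a combination of arrows $a_{l'}$ with $l'>l$ and of paths of length at least two.

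Give $a_l$ the weight $w_{a_l}=m+l$, and extend weights additively to paths. A path of length at least two has weight at least $2m$, which exceeds the weight of every arrow. So
\begin{equation}
\label{raises}
\xi(a)-\lambda_aa\ \text{ is a combination of paths of weight greater than }w_a.
\end{equation}

\emph{Step 2: a choice of $\omega$.}
Fix $n\in\NN^{Q_0}$, an integer $N\geq 2m$, and a nonempty finite set $\Omega\subset\CC$. Put
\[
V_i=\CC^\Omega\otimes\CC^N\otimes\CC^{n_i},\qquad \omega_i=L\otimes1\otimes1+1\otimes J\otimes1,
\]
where $Le_\mu=\mu e_\mu$ for $\mu\in\Omega$, and $J$ is the Jordan block with $Je_r=e_{r+1}$ and $Je_N=0$. For each $\mu\in\Omega$ the operator $\omega_i$ has $n_i$ Jordan blocks of size $N$ with eigenvalue $\mu$. Hence the centraliser $Z(\omega)\subset\prod_i\Gl(V_i)$ has dimension $N\lvert\Omega\rvert\sum_in_i^2$.

Grade $V_i$ by the index $r\in\{1,\dots,N\}$. For an arrow $a$, let $U_a\subset\Hom(V_{s(a)},V_{t(a)})$ be the space of maps that raise degree by at least $w_a$. For $y\in U_a$ and $\mu,\mu'\in\Omega$, let $y_{\mu',\mu}$ be the component of $y$ that raises degree by exactly $w_a$ and maps the summand indexed by $\mu$ to the summand indexed by $\mu'$. This component ranges over a space of dimension $(N-w_a)n_{s(a)}n_{t(a)}$.

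Set $\Omega_a=\{\mu\in\Omega\mid\mu+\lambda_a\in\Omega\}$, and
\[
U_a'=\{y\in U_a\mid y_{\mu+\lambda_a,\mu}=0\text{ for all }\mu\in\Omega_a\}.
\]

\emph{Step 3: the dimension count.}
For $x\in\prod_aU_a$ put
\[
R_a(x)=\omega_{t(a)}x_a-x_a\omega_{s(a)}-\xi(a)(x).
\]
Since $J$ raises degree by one, \eqref{raises} shows that $R_a(x)\in U_a$ and that
\[
R_a(x)_{\mu',\mu}=(\mu'-\mu-\lambda_a)\,(x_a)_{\mu',\mu}.
\]
So $R=(R_a)_a$ is a polynomial map $\prod_aU_a\to\prod_aU_a'$, and $R(0)=0$. By the theorem on dimensions of fibres,
\[
\dim R^{-1}(0)\geq\sum_{a\in Q_1}(\dim U_a-\dim U_a')=\sum_{a\in Q_1}\lvert\Omega_a\rvert(N-w_a)n_{s(a)}n_{t(a)}.
\]

Let $d=N\lvert\Omega\rvert n$. The locally closed substack of $\Nst_d$ on which the endomorphism is conjugate to $\omega$ is the quotient by $Z(\omega)$ of the variety of all solutions $x$ of \eqref{relation}. This variety contains $R^{-1}(0)$. Therefore
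\begin{equation}
\label{estimate}
\dim\Nst_d\ \geq\ \sum_{a\in Q_1}\lvert\Omega_a\rvert(N-w_a)n_{s(a)}n_{t(a)}-N\lvert\Omega\rvert\sum_{i\in Q_0}n_i^2.
\end{equation}

\emph{Step 4: the parameters.}
Choose $n$ with $q_Q(n)<0$. The subgroup of $\CC$ generated by the $\lambda_a$ is free abelian of finite rank. Taking $\Omega$ to be a large box in it, we can make all of the ratios $\lvert\Omega_a\rvert/\lvert\Omega\rvert$ as close to $1$ as we wish. Taking $N$ large does the same for the ratios $(N-w_a)/N$. The right hand side of \eqref{estimate}, divided by $N\lvert\Omega\rvert$, is then close to $-q_Q(n)>0$.

Fix $\Omega$ and $N$ for which this right hand side is positive, and call it $c$. Replacing $n$ by $kn$ replaces $d$ by $kd$ and $c$ by $ck^2$.
\end{proof}

\subsection{Dynkin quivers and cycles}
Say that a representation $x$ of $Q$ \emph{lifts} if \eqref{relation} has a solution $\omega$. A direct sum lifts if and only if each summand does, as one sees by taking diagonal blocks of $\omega$.

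\begin{lemma}
\label{finiteCount}
Suppose that for each $d$ there are only finitely many isomorphism classes of indecomposable $d$-dimensional representations that lift, say $\ell_d$ of them. Then $\g_{Q,W_\xi,d}$ lies in degree zero and has dimension $\ell_d$.
\end{lemma}
\begin{proof}
Stratify $\Nst_d$ by the isomorphism class of the underlying representation $M$. There are finitely many strata. Each is the quotient by $\Aut(M)$ of a torsor under $\End(M)$, so it is smooth of dimension zero, and its Borel--Moore homology in degree $-j$ is $\HO^j(\mathrm B\Aut(M),\QQ)$. If the indecomposable summands of $M$ have multiplicities $m_1,m_2,\dots$, then $\Aut(M)$ is an extension of $\prod_l\Gl_{m_l}$ by a unipotent group.

All of these homology groups lie in even degrees, so the long exact sequences of the stratification split. By \eqref{BMform} and Euler's identity,
\[
\sum_{d,j}\dim\Ha_d^{2j}\,q^jz^d=\prod_{d\neq0}\prod_{j\geq0}(1-q^jz^d)^{-\ell_d},
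\]
and $\Ha_d$ vanishes in odd degrees. By Theorem \ref{integrality}, $\g_{Q,W_\xi}$ also vanishes in odd degrees. Comparing generating series in that theorem, by induction on $\lvert d\rvert$, gives the result.
\end{proof}

\begin{proposition}
\label{existence}
Suppose that each component of $Q^{\re}$ is Dynkin or of affine type A. Then, after reorienting $Q$, there is a derivation $\xi$ with $\g_{Q,W_\xi}\cong\n_Q^+$.
\end{proposition}
\begin{proof}
Orient each component of type $\tilde A_n$ so that it consists of a path $p=a_n\cdots a_1$ and a parallel arrow $b$, and set $\xi(b)=p$. For each loop $a$ of $Q$, at a vertex $i$, let $\xi(a)$ be the idempotent $e_i$. Let $\xi$ vanish on all other arrows. By Lemma \ref{finiteCount}, it suffices to show that $\ell_d=\mult(d)$ for all $d$.

Taking the trace of \eqref{relation} at a loop shows that a representation that lifts is supported on $Q^{\re}$. On a Dynkin component every representation lifts, with $\omega=0$, and Gabriel's theorem gives $\ell_d=\mult(d)$.

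Now let $M$ be an indecomposable representation of a component of type $\tilde A_n$. If all of the $a_i$ act invertibly, then \eqref{relation} gives $[\omega_{s(b)},p^{-1}b]=1$, which is impossible by taking traces.

By the classification of representations of $\tilde A_n$ \cite{DR}, the remaining indecomposables are one for each positive real root and $n$ for each positive multiple of $\delta$. So there are $\mult(d)$ of them in each dimension $d$. The additive group $\CC$ permutes this finite set through the automorphisms $b\mapsto b+\tau p$ of the path algebra, and it acts trivially because it is divisible. Thus, for such a representation $x$, the line obtained by replacing $x_b$ with $x_b+\tau\,p(x)$ lies in the orbit of $x$. Its direction $(\xi(a)(x))_a$ is tangent to the orbit, which says exactly that $x$ lifts.
\end{proof}

\subsection{Proofs of Theorem \ref{ThmB} and Corollary \ref{girthCor}}

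\begin{proof}[Proof of Theorem \ref{ThmB}]
For (1), we may assume that $W_0=W_\xi$ by Lemma \ref{cutForm}. Take $d$ and $c$ as in Proposition \ref{growth}, and set $\kappa=2c/\lvert d\rvert^2$. By \eqref{BMform}, $\Ha_{kd}$ is nonzero in some degree at most $-\kappa\lvert kd\rvert^2$.

Since $u$ has positive degree, Theorem \ref{integrality} provides nonzero homogeneous classes $\alpha_j\in\g_{Q,W_0,d_j}$ with
\[
\sum_jd_j=kd,\qquad \sum_j\deg\alpha_j\leq-\kappa\lvert kd\rvert^2.
\]
For at least one $j$ we therefore have
\[
\deg\alpha_j\leq-\kappa\lvert kd\rvert\,\lvert d_j\rvert\leq-\kappa\lvert d_j\rvert^2.
\]
The middle term tends to $-\infty$ with $k$. As each $\g_{Q,W_0,d_j}$ is finite-dimensional, infinitely many dimension vectors $d_j$ arise in this way.

For (2), sufficiency is Proposition \ref{existence}. Conversely, suppose that $\tilde W+W_0$ has a cut and $\g_{Q,W_0}\cong\n_Q^+$. By Remark \ref{restrict}, the same holds for each component of $Q^{\re}$. Such a component is not wild by part (1), and is not of affine type D or E by Theorem \ref{ThmA}.
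\end{proof}

\begin{proof}[Proof of Corollary \ref{girthCor}]
Sufficiency is again Proposition \ref{existence}. Suppose that $Q$ is neither Dynkin nor of affine type A. By Theorem \ref{ThmA}, it is enough to find a full subquiver of affine type D or E. If $Q$ is a tree, then it contains an affine subtree, and every subtree is full.

Otherwise let $C$ be a shortest cycle in the underlying graph, of length $l\geq 8$. It has no chords and is not all of $Q$, so some vertex $v\notin C$ is adjacent to $C$. This vertex has only one neighbour on $C$, since two neighbours would give a cycle of length at most $l/2+2<l$. Then $v$, together with the seven consecutive vertices of $C$ centred at its neighbour, spans a full subquiver of type $\tilde E_7$.
\end{proof}

\subsection{The remaining case}
\label{sec:remaining}
Suppose that $\g_{Q,W_0}\cong\n_Q^+$ for a quiver outside the list in Theorem \ref{ThmB}(2). Our results show that $Q^{\re}$ has a wild component, that this component has no full subquiver of affine type D or E, and that the restriction of $\tilde W+W_0$ to it has no cut. Without a cut we no longer have the isomorphism \eqref{BMform}, which is what converts a large family of representations into a nonzero cohomology class. We therefore leave the following open.

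\begin{question}
Does $\g_{Q,W_0}\cong\n_Q^+$ fail for every connected wild quiver $Q$ without loops and every potential $W_0$?
\end{question}

\end{document}
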